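\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sr}{\mathbf{s}}
\newcommand{\tr}{{\upharpoonright}}

\title{Factorizations and zigzags of relation morphisms of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Admissible relation morphisms of directed graphs, introduced by de Castro, D'Andrea and Hajac, induce homomorphisms of Leavitt path algebras. We determine how these morphisms are built and which homomorphisms they generate. Every admissible relation morphism between arbitrary graphs is a composite of four admissible graph homomorphisms and path homomorphisms, and three do not suffice. This settles the open question of those authors. Next, for a finite graph $F$ and any graph $E$, a homomorphism $L_k(F)\to L_k(E)$ is a composite of induced homomorphisms and inverses of induced isomorphisms if and only if it is given by bisections of the graph groupoid and reverses no cycle. Two inverses always suffice, and one does not. As an application, two finite graphs have isomorphic groupoids if and only if they are related by out-splittings, balanced in-splittings and unital reductions. This answers a question of Brix and Ruiz.
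\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
A Leavitt path algebra or a graph C*-algebra is presented by a directed graph, so one would like to present its homomorphisms by maps of graphs. Admissible path homomorphisms do this covariantly, and admissible graph homomorphisms do it contravariantly. De Castro, D'Andrea and Hajac placed both in the category $\mathsf{ARG}$ of admissible relation morphisms. Their main theorem \cite[Theorem~6.7]{CDH} provides a contravariant functor from $\mathsf{ARG}$ to algebras. They asked whether every morphism of $\mathsf{ARG}$ is a finite composite of morphisms of the two older kinds. They showed that two factors suffice when the target graph is row finite, and that three may be needed otherwise.

Later work enlarged the supply of morphisms. De Castro and Meyer \cite{CM} identified proper actors of graph groupoids with Cuntz--Krieger families of bisections, and showed that admissible relation morphisms give such families. We call the homomorphisms defined by such families \emph{spatial}. De Castro, Hajac, Lowiel and Pacheco \cite{CHLP} introduced extended path homomorphisms in order to implement balanced in-splittings and the inverses of some other moves. Here we ask how far the original morphisms reach.

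We first answer the question of \cite{CDH} for arbitrary graphs: four factors suffice (Theorem~\ref{four}), and this bound is optimal (Example~\ref{ex:four}). Our main result, Theorem~\ref{main}, then describes the range of the functor once the isomorphisms that it produces are inverted. For homomorphisms out of the algebra of a finite graph, this range consists exactly of the spatial homomorphisms that reverse no cycle. In particular, it contains all homomorphisms out of such an algebra that are induced by the morphisms of \cite{CHLP}. Two inverses suffice, which is again optimal (Example~\ref{ex:two}).

Applied to isomorphisms, the proof shows that two finite graphs have isomorphic groupoids exactly when they are related by out-splittings, balanced in-splittings and unital reductions (Theorem~\ref{moves}). This is the case of finite graphs of the generation conjecture of Eilers and Ruiz \cite{ER} for diagonal-preserving isomorphism. For graphs without sinks, it answers \cite[Question~5.1]{BR} on continuous orbit equivalence of possibly reducible shifts of finite type. Theorem~\ref{main} fails if the first graph is infinite (Example~\ref{ex:ray}), and we offer no substitute in that case. Nor do we treat the Eilers--Ruiz conjecture for graphs with infinite emitters.

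Several ideas are borrowed. Lemma~\ref{markov} uses the pumping argument for pushdown automata. It is a relative of the criterion for positivity of a cocycle in terms of periodic orbits \cite{BH}, which was applied to orbit equivalence in \cite{MM,CEOR}. The graph in Lemma~\ref{tower} is a variant of an in-delay \cite{BP}. Lemma~\ref{elementary} combines the amalgamation argument of Williams \cite{W} with an analogue of Nielsen reduction (cf.~\cite{St}). That row additions can be realized by moves is known from \cite{AER}.

Section~\ref{sec:2} fixes notation, and Section~\ref{sec:3} identifies the image of the functor of \cite{CDH}. Sections~\ref{sec:4}, \ref{sec:5} and~\ref{sec:6} treat factorizations, zigzags and moves, respectively. The examples showing sharpness are collected in Section~\ref{sec:7}.

\section{Preliminaries}\label{sec:2}

\subsection{Graphs and paths}
We follow the conventions of \cite{CDH}. A graph $E=(E^0,E^1,s,t)$ may have any cardinality. It is \emph{finite} if $E^0$ and $E^1$ are. A vertex is \emph{regular} if it emits a finite non-zero number of edges. The set $\FP(E)$ of finite paths includes the vertices, which we also call trivial paths. A \emph{cycle} is a closed path of positive length. We write $\mu\preceq\eta$ if $\mu$ is a prefix of $\eta$, and call two paths \emph{comparable} if one is a prefix of the other.

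The boundary $\partial E$ consists of the infinite paths and of the finite paths ending at a non-regular vertex. The shift $\sigma$ deletes the first edge. The cylinder $Z(\mu)$ of boundary paths with prefix $\mu$ is never empty, and two cylinders are disjoint exactly when their paths are incomparable. A \emph{code} at a vertex $u$ is a set of pairwise incomparable paths starting at $u$. It is \emph{complete} if it is finite and its cylinders cover~$Z(u)$.

\subsection{Algebras and groupoids associated to graphs}
Fix a field $k$. We write $L(E)$ for the Leavitt path algebra $L_k(E)$, and $S_\mu$, $S_\mu^*$ for the elements given by a path and its ghost path. The graph groupoid is
\[
\G_E=\bigcup_{t(\mu)=t(\eta)}Z(\mu,\eta),\qquad
Z(\mu,\eta)=\{(\mu z,|\mu|-|\eta|,\eta z)\mid z\in Z(t(\mu))\}.
\]
An element $\gamma=(x,n,y)$ has range $\rr(\gamma)=x$, degree $n$ and source $\sr(\gamma)=y$. It is an \emph{isotropy element} if $x=y$. The isotropy group at $x$ is infinite cyclic if $x$ is eventually periodic, and trivial otherwise. The sets
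\begin{equation}\label{basic}
Z(\mu,\eta)\setminus\bigcup_{e\in J}Z(\mu e,\eta e),\qquad J\subseteq s^{-1}(t(\mu))\text{ finite},
\end{equation}
form a basis of the topology. Below, \emph{bisection} means compact open bisection. Every bisection is a finite disjoint union of sets \eqref{basic}. We identify $L(E)$ with the convolution algebra of locally constant, compactly supported functions $\G_E\to k$, so that $S_\mu S_\eta^*=1_{Z(\mu,\eta)}$ (see \cite{Rig}). If $Q$ is a complete code at $u$, then $S_u=\sum_{q\in Q}S_qS_q^*$.

\begin{lemma}\label{inj}
Let $\psi\colon L(F)\to L(E)$ be a homomorphism. If $\psi(S_v)\ne0$ for all vertices $v$, and $\psi(S_c)$ is homogeneous of non-zero degree for all cycles $c$, then $\psi$ is injective.
\end{lemma}
\begin{proof}
By the Reduction Theorem \cite[Theorem~2.2.11]{AAS}, a non-zero ideal contains some $S_v$ or a non-zero Laurent polynomial in $S_c$, where $c$ is a cycle without exit. Such an $S_c$ is invertible in the corner given by $S_{s(c)}$, so we may assume that only positive powers occur. Their images are non-zero and have distinct degrees.
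\end{proof}

\subsection{Categories of graphs}
A graph homomorphism $\varphi\colon G\to F$ is \emph{admissible} if it has finite fibres, the vertices over regular vertices are regular, and every edge $f$ has exactly one lift ending at any given vertex over $t(f)$. It induces $\varphi^*\colon L(F)\to L(G)$, which sends each generator to the sum of its lifts.

A path homomorphism $\vartheta\colon G\to E$ is \emph{admissible} if it is injective on vertices, distinct edges have incomparable images, and $\vartheta(s^{-1}(v))$ is a complete code for every regular vertex $v$. It induces $\vartheta_*\colon L(G)\to L(E)$, $S_y\mapsto S_{\vartheta(y)}$. These two classes form the categories $\mathsf{CRTBPOG}$ and $\mathsf{RMIPG}$ of \cite{CDH} (see Proposition~6.9 there).

By \cite[Lemmas~3.13 and~6.3]{CDH}, an admissible relation morphism $R\colon E\to F$ amounts to finite sets $X_y=R^{-1}(y)\subseteq\FP(E)$, for $y\in F^0\cup F^1$, such that:
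\begin{itemize}
\item[(R1)] the sets $X_v$, $v\in F^0$, are disjoint subsets of $E^0$;
\item[(R2)] for $f\in F^1$, we have $s(X_f)\subseteq X_{s(f)}$, and $t$ maps $X_f$ bijectively onto $X_{t(f)}$;
\item[(R3)] if $x\in X_f$ and $x'\in X_{f'}$ are comparable, where $f,f'\in F^1$, then $(x,f)=(x',f')$;
\item[(R4)] if $v$ is regular and $u\in X_v$, then the paths in $\bigcup_{s(f)=v}X_f$ that start at $u$ form a complete code.
\end{itemize}
The functor of \cite[Theorem~6.7]{CDH} assigns to $R$ the homomorphism $R^*\colon L(F)\to L(E)$ given by $R^*(S_y)=\sum_{x\in X_y}S_x$ and $R^*(S_y^*)=\sum_{x\in X_y}S_x^*$. The maps $\varphi$ and $\vartheta$ above give relation morphisms $R_\varphi$ and $R^\vartheta$, which induce $\varphi^*$ and~$\vartheta_*$.

\begin{example}\label{out}
Let $J$ be a finite, non-empty, proper subset of $s^{-1}(v)$. The \emph{out-splitting} along $J$ replaces $v$ by $v^1$, which emits $J$, and $v^2$, which emits the other edges of $v$. Every edge ending at $v$ is replaced by two copies, ending at $v^1$ and $v^2$ (see \cite{BP}). The collapsing map $\varphi$ is an admissible graph homomorphism. Since $\varphi^*(\sum_{e\in J}S_eS_e^*)=S_{v^1}$, the map $\varphi^*$ is surjective. It is injective by Lemma~\ref{inj}.
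\end{example}

\section{Spatial homomorphisms}\label{sec:3}
\noindent
We now locate the homomorphisms $R^*$ among those given by the dynamical Cuntz--Krieger families of~\cite{CM}.

\begin{definition}
A homomorphism $\psi\colon L(F)\to L(E)$ is \emph{spatial} if there are compact open sets $B_v\subseteq\partial E$ and bisections $B_f\subseteq\G_E$ with
\[
\psi(S_v)=1_{B_v},\qquad \psi(S_f)=1_{B_f},\qquad \psi(S_f^*)=1_{B_f^{-1}}.
\]
For a path $y=f_1\cdots f_n$, we put $B_y=B_{f_1}\cdots B_{f_n}$, and we let $\Sigma(\psi)=\bigcup_{y\in\FP(F)}B_y$. We call $\psi$ \emph{positive} if, in addition, each $B_y$ is a union of sets of the form $Z(x,t(x))$.
\end{definition}

The set $\Sigma(\psi)$ is closed under composable products, because the sets $B_v$ are disjoint.

\begin{proposition}\label{image}
The map $R\mapsto R^*$ is a bijection from $\mathsf{ARG}(E,F)$ onto the set of positive homomorphisms $L(F)\to L(E)$.
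\end{proposition}
\begin{proof}
The sets $Z(x,t(x))$ are open, non-empty and pairwise disjoint. Hence a compact union of them is a finite union, and it determines the set $X_y$ of paths involved. Conditions (R1)--(R3) say that each $B_f$ is a bisection and that all defining relations of $L(F)$ other than (CK2) hold. Given these, (R4) is (CK2).
\end{proof}

Let $\psi$ be spatial. It sends the indicator function of a set \eqref{basic} to that of a bisection, and it preserves orthogonality of sources and of ranges. So for each bisection $B\subseteq\G_F$ there is a bisection $\psi(B)$ with $\psi(1_B)=1_{\psi(B)}$. This assignment preserves products and inverses. In particular, composites of spatial homomorphisms are spatial.

By Stone duality, there is a map $\pi\colon\bigcup_vB_v\to\partial F$ with $\psi(V)=\pi^{-1}(V)$ for all compact open $V\subseteq\partial F$. If $\gamma\in\psi(B)$, then $B$ has a unique element $\beta$ with source $\pi(\sr(\gamma))$. The identity $\psi(BVB^{-1})=\psi(B)\psi(V)\psi(B)^{-1}$ shows that $\rr(\beta)=\pi(\rr(\gamma))$. Two bisections through $\beta$ agree over a neighbourhood of $\sr(\beta)$, so
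\begin{equation}\label{germ}
\gamma\in\psi(B')\quad\text{for every bisection }B'\ni\beta.
\end{equation}

The next lemma is an algebraic version of a result proved in \cite{CM} for effective groupoids.

\begin{lemma}\label{iso}
A bijective spatial homomorphism is induced by an isomorphism $\Phi\colon\G_F\to\G_E$ of topological groupoids. In particular, its inverse is spatial.
\end{lemma}
\begin{proof}
Let $V\subseteq\partial E$ be compact open. The idempotent $a=\psi^{-1}(1_V)$ commutes with all functions supported on $\partial F$, so it is supported on isotropy elements. Its restriction to an isotropy group is an idempotent of $k$ or of $k[z,z^{-1}]$, hence is $0$ or $1$. Thus $a$ is the indicator function of a compact open subset of $\partial F$. It follows that $\pi$ is a homeomorphism $\partial E\to\partial F$.

For $\beta\in B$, let $\Phi(\beta)$ be the element of $\psi(B)$ with source $\pi^{-1}(\sr(\beta))$. By \eqref{germ}, this does not depend on $B$. The map $\Phi$ is a continuous open homomorphism, bijective on units, with $\Phi(B)=\psi(B)$. It is surjective because $\psi$ is. If it sent a non-unit to a unit, some non-empty bisection $B$ without units would satisfy $\psi(B)=\psi(\sr(B))$. This contradicts the injectivity of~$\psi$.
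\end{proof}

\section{Factorizations of admissible relation morphisms}\label{sec:4}
\noindent
The two-step factorization of \cite{CDH} breaks down where an infinite emitter has a lift that emits only finitely many edges. We turn such lifts into infinite emitters, add the edges that they lack, and then remove the auxiliary part.

\begin{lemma}\label{maximal}
Every code at $u$ is contained in a code at $u$ that is complete or infinite.
\end{lemma}
\begin{proof}
Take a maximal code $Q$ containing it, and suppose that $Q$ is finite. Every path from $u$ is comparable with an element of $Q$. Let $x\in Z(u)$. Apply this to a long prefix of $x$ if $x$ is infinite, and to $x$ if it ends at a sink. If $x$ ends at an infinite emitter, apply it to $xe$, where $e$ occurs in no element of $Q$. In each case, $x$ has a prefix in~$Q$.
\end{proof}

\begin{theorem}\label{four}
Let $E$ and $F$ be arbitrary graphs. For every $R\in\mathsf{ARG}(E,F)$ there is a diagram
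\[
F\xleftarrow{\ \varphi_1\ }G_1\xrightarrow{\ \vartheta_1\ }G_2\xleftarrow{\ \varphi_2\ }G_3\xrightarrow{\ \vartheta_2\ }E
\]
of admissible graph homomorphisms $\varphi_i$ and admissible path homomorphisms $\vartheta_i$ such that
\[
R=R_{\varphi_1}\circ R^{\vartheta_1}\circ R_{\varphi_2}\circ R^{\vartheta_2}.
\]
Both $\vartheta_1$ and $\varphi_2$ can be taken to be inclusions of subgraphs.
\end{theorem}
\begin{proof}
Let $G$ be the relation graph of $R$. Its vertex set is $\bigsqcup_vX_v\subseteq E^0$, and it has an edge $(x,f)$ from $s(x)$ to $t(x)$ for each $f\in F^1$ and $x\in X_f$. By (R2) and (R4), the projection $\varphi\colon G\to F$ is admissible. For $u\in G^0$, let $Q_u$ be the code of the paths $x$ such that $u$ emits an edge $(x,f)$. Let $W$ be the set of regular vertices of $G$ that lie over infinite emitters. If $u$ is regular in $G$ and $u\notin W$, then $Q_u$ is complete by (R4).

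To obtain $G_1$, start from the disjoint union $G\sqcup F$. For each $v\in\varphi(W)$, partition the edges of the copy of $F$ that start at $v$ into infinite sets indexed by the finite set $W\cap\varphi^{-1}(v)$. Let the edges in the set indexed by $u$ start at $u$ instead. Every vertex of $W$ is now an infinite emitter. The map $\varphi_1=\varphi\sqcup\mathrm{id}$ is admissible, since we changed neither targets nor the edges emitted over regular vertices.

For $u\in W$, choose a complete or infinite code $Q_u'\supseteq Q_u$. Let $G_3$ have vertex set $E^0$. Its edges are those of $G$, together with one edge from $u$ to $t(x)$ for each $u\in W$ and $x\in Q'_u\setminus Q_u$. Let $\vartheta_2$ be the identity on vertices and send each edge to its path $x$. The code at every regular vertex of $G_3$ is complete, so $\vartheta_2$ is admissible.

Let $G_2$ be the union of $G_1$ and $G_3$ along $G$, and let $\vartheta_1$ and $\varphi_2$ be the inclusions. The edges of $G_2$ outside $G_1$ start in $W$, so a regular vertex of $G_1$ emits no new edges. Hence $\vartheta_1$ is admissible. The edges of $G_2$ outside $G_3$ end outside $G_3$, and the only vertices of $G_3$ that emit them are infinite emitters of $G_2$. Hence $\varphi_2$ is admissible.

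Finally, $\varphi_2^*$ kills the generators in the copy of $F$ and fixes those of $G$. Therefore $\vartheta_{2*}\varphi_2^*\vartheta_{1*}\varphi_1^*=R^*$, and Proposition~\ref{image} gives the equality of relations.
\end{proof}

\section{Zigzags of admissible relation morphisms}\label{sec:5}
\noindent
A \emph{zigzag} is a finite composite of positive homomorphisms and inverses of bijective positive homomorphisms. The intermediate graphs may be arbitrary. We first find a property shared by all zigzags, and then prove that it characterizes them.

\subsection{Orientation}

\begin{definition}
A spatial homomorphism $\psi\colon L(F)\to L(E)$ is \emph{oriented} if, for every cycle $c$ of $F$, the bisection $B_c$ contains no isotropy element of negative degree.
\end{definition}

Note that $Z(\mu,\eta)$ contains such an element exactly when $\mu$ is a proper prefix of $\eta$. For instance, the automorphism $z\mapsto z^{-1}$ of the algebra $k[z,z^{-1}]$ of a loop is spatial but not oriented.

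\begin{lemma}\label{necessary}
Composites of oriented homomorphisms are oriented, and every zigzag is oriented.
\end{lemma}
\begin{proof}
Let $\psi$ be oriented. We claim that, if a bisection $B$ has no isotropy element of negative degree, then neither has $\psi(B)$. Take an isotropy element $\gamma\in\psi(B)$. The element $\beta\in B$ in \eqref{germ} is then an isotropy element of degree $m\geq0$. If $m=0$, then $\beta$ is a unit, and so is $\gamma$ by \eqref{germ}. If $m>0$, then $\beta\in Z(\mu c,\mu)$ for some path $\mu$ and cycle $c$. Hence $\gamma\in B_\mu B_cB_\mu^{-1}$. So $\gamma$ is conjugate to an isotropy element of $B_c$, and $\deg\gamma\geq0$. The claim implies the statement on composites.

Positive homomorphisms are clearly oriented. A bijective one comes from a groupoid isomorphism $\Phi$. By the claim, $\Phi$ sends isotropy elements of positive degree to elements of positive degree. Hence so does~$\Phi^{-1}$.
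\end{proof}

\subsection{Labellings}

\begin{definition}
A \emph{labelling} of a graph $G$ in $E$ consists of pairwise incomparable paths $\nu_v\in\FP(E)$, $v\in G^0$, called \emph{words}, and of paths $\rho_g$ from $t(\nu_{s(g)})$ to $t(\nu_{t(g)})$, $g\in G^1$, called \emph{labels}. We require that the edges emitted by a vertex have pairwise incomparable labels, and that these form a complete code if the vertex is regular.
\end{definition}

A labelling is a regular extended path homomorphism in the sense of \cite{CHLP}. It induces a spatial homomorphism $\chi\colon L(G)\to L(E)$ by
\[
\chi(S_v)=S_{\nu_v}S_{\nu_v}^*,\qquad \chi(S_g)=S_{\nu_{s(g)}\rho_g}S_{\nu_{t(g)}}^*.
\]
We label a path $p$ by concatenation, and let $\deg p=|\nu_{s(p)}|+|\rho_p|-|\nu_{t(p)}|$ be the degree of $\chi(S_p)$. A cycle is \emph{idle} if its label is trivial or, equivalently, if its degree is zero. A vertex that emits an edge with trivial label emits no other edge, so idle cycles have no exits. If there are no idle cycles, then $\chi$ is injective by Lemma~\ref{inj}.

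Let $A$ be a finite set of regular vertices of $E$. An \emph{$A$-path} is a path all of whose edges start in $A$. Trivial paths are $A$-paths. For $x\in\partial E$ and $m\geq0$, let $x\tr m$ be the longest prefix of $x$ that is an $A$-path of length at most $m$. It has length $m$ or ends outside $A$. Hence $x'\tr m=x\tr m$ for all $x'\in Z(x\tr m)$. A spatial homomorphism is \emph{supported on $A$} if each $B_y$, $y\in F^0\cup F^1$, is a finite union of sets $Z(\mu,\eta)$ with $A$-paths $\mu$ and~$\eta$.

\begin{lemma}\label{prepare}
Let $F$ be finite and $\psi\colon L(F)\to L(E)$ be spatial. There is a bijective positive homomorphism $b\colon L(E)\to L(E')$ such that $b\psi$ is supported on a finite set of regular vertices of~$E'$.
\end{lemma}
\begin{proof}
Write the sets $B_y$, $y\in F^0\cup F^1$, as finite unions of sets \eqref{basic}. Let $Y$ be the finite set of edges occurring in the data $\mu,\eta,J$. Out-split the infinite emitters in $s(Y)$ one after another, each along the lifts of its edges in $Y$. This gives $E'$ and $b$. The set $A$ of sources of lifts of edges in $Y$ is finite and consists of regular vertices. Each of the chosen sets is sent to a finite union of sets \eqref{basic} in which $\mu$ and $\eta$ are $A$-paths, and $J=\varnothing$ or $t(\mu)\in A$. In the latter case, the set is the finite union of the $Z(\mu e,\eta e)$ with $e\notin J$.
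\end{proof}

The following lemma is the only place where orientation is used in constructing a zigzag.

\begin{lemma}\label{markov}
Let $F$ be finite, and let $\psi\colon L(F)\to L(E)$ be oriented and supported on $A$. Then $\psi=\chi\varphi^*$, where $\varphi\colon G\to F$ is an admissible graph homomorphism from a finite graph and $\chi$ is induced by a labelling of $G$ by $A$-paths.
\end{lemma}
\begin{proof}
Let $\ell\geq1$ bound the lengths of the $A$-paths used to write the sets $B_v$ and $B_f$. Put $U=\bigcup_vB_v$.

Consider a product $\gamma=\gamma_j\cdots\gamma_1$ with $\gamma_i\in B_{f_i}$ and $\sr(\gamma)=x$. Put $d_i=\deg(\gamma_i\cdots\gamma_1)$ and $x_i=\rr(\gamma_i)$, with $d_0=0$ and $x_0=x$. If $m+d_i\geq\ell$ for all $0\leq i<j$, then
\begin{equation}\label{window}
\gamma\in Z\big(x_j\tr(m+d_j),\,x\tr m\big)\subseteq B_{f_j\cdots f_1}.
\end{equation}
Indeed, for $j=1$ we have $\gamma\in Z(\mu,\eta)\subseteq B_{f_1}$ with $A$-paths $\mu,\eta$ and $|\eta|\leq m$. Then $x\tr m=\eta q$ and $x_1\tr(m+d_1)=\mu q$ for some $q$. The general case follows by multiplication.

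For $x\in U$, define
\[
h(x)=\sup\{-\deg\gamma\mid\gamma\in\Sigma(\psi),\ \sr(\gamma)=x\}\geq0.
\]
We show that $h$ is bounded. In a product as above, call $i$ a \emph{record} if $d_i<d_{i'}$ for all $i'<i$. Suppose that two records $i<i'$ satisfy $x_i\tr\ell=x_{i'}\tr\ell=:\mu$. Put $\delta=d_i-d_{i'}>0$, and apply \eqref{window} to $\gamma_{i'}\cdots\gamma_{i+1}$ with $m=\ell+\delta$. We obtain $Z(\mu,\eta)\subseteq B_y$, where $y=f_{i'}\cdots f_{i+1}$, $\eta=x_i\tr(\ell+\delta)$ and $|\eta|=|\mu|+\delta$. Thus $\mu$ is a proper prefix of $\eta$, and $B_y$ contains an isotropy element of negative degree. In particular, $B_{s(y)}$ meets $B_{t(y)}$, so $y$ is a cycle. This contradicts orientation. Hence the number of records is at most the cardinality $n_0$ of the finite set $\{x\tr\ell\mid x\in U\}$. Each $\gamma_i$ has degree at least $-\ell$, so $h\leq\ell n_0$.

Put $\nu(x)=x\tr(\ell+h(x))$. The cylinder $Z(\nu(x))$ lies in the set $B_v$ containing $x$. We claim that $h$ is constant on it. Take $x'\in Z(\nu(x))$ and $m=\ell+h(x)$. Applying \eqref{window} to the products with source $x$ gives $h(x')\geq h(x)$. If $h(x')>h(x)$, take a shortest product with source $x'$ and degree less than $-h(x)$. Then \eqref{window} applies to it and gives an element of $\Sigma(\psi)$ of the same degree with source $x$, which is impossible. So $G^0:=\{\nu(x)\mid x\in U\}$ is a finite set of pairwise incomparable $A$-paths, whose cylinders partition each $B_v$. Put $\varphi(\nu)=v$ if $Z(\nu)\subseteq B_v$.

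Let $f\in F^1$ and let $\nu=\nu(x)$ lie over $t(f)$. Take $\gamma\in B_f$ with source $x$, and let $x'$ be its range. By \eqref{window}, $Z(\mu,\nu)\subseteq B_f$ for $\mu=x'\tr(\ell+h(x)+\deg\gamma)$. Multiplying elements of $\Sigma(\psi)$ by $\gamma$ on the right shows that $h(x')\leq h(x)+\deg\gamma$. Hence $\mu=\nu'\rho$ with $\nu'=\nu(x')$. Give $G$ an edge over $f$ from $\nu'$ to $\nu$, with label~$\rho$.

Let each vertex of $G$ be its own word. The ranges of the $B_f$ are disjoint, and they cover $B_v$ whenever $v$ is not a sink. So we have a labelling, $\varphi$ is admissible, and $\psi=\chi\varphi^*$.
\end{proof}

\subsection{Removing negative degrees}
The edges obtained above may have negative degree. We remove them by following each path until its degree first becomes positive. This is impossible near idle cycles, which we first rearrange. The goal is the following condition on a labelled graph with a distinguished set of vertices, called \emph{roots}:
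\begin{itemize}
\item[$(*)$] Every edge has non-negative degree. Every edge of degree zero has trivial label, ends at a root, and is a loop if it starts at a root.
\end{itemize}

\begin{lemma}\label{speed}
Let $\chi$ be induced by a labelling of a finite graph $G$ by $A$-paths. There are finite graphs $H_1,H_2$ labelled by $A$-paths, inducing $\chi_1,\chi_2$, and positive homomorphisms
\[
L(G)\xrightarrow{\ \alpha\ }L(H_1)\xleftarrow{\ \omega\ }L(H_2)
\]
such that $\omega$ is bijective, $\chi=\chi_1\alpha$, $\chi_2=\chi_1\omega$, and $H_2$ satisfies $(*)$. If $G$ has no idle cycles and the words of its sinks are trivial, then $H_1$ has no idle cycles.
\end{lemma}
\begin{proof}
Attach a loop with trivial label to every sink of $G$ whose word is non-trivial. The inclusion into the new graph is an admissible path homomorphism. So we may assume that all sinks have trivial words. Let $\ell$ bound the lengths of the words, and put $M=|G^0|(\ell+1)$.

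\emph{Step 1: the block graph.} The vertices of $H$ are the paths $y$ in $G$ that have length $M$, or are shorter and end at a sink. The word of $y$ is $\nu_y=\nu_{s(y)}\rho_y$. For each $g\in G^1$ with $t(g)=s(y)$, there is an edge $(g,y)$ ending at $y$. If $|gy|\leq M$, it starts at $gy$ and has trivial label. Otherwise we write $gy=y'g'$ with $g'\in G^1$, and the edge starts at $y'$ and has label $\rho_{g'}$.

This is a labelling, and it sends $S_{(g,y)}$ to $\chi(S_gS_yS_y^*)$. The map $y\mapsto s(y)$, $(g,y)\mapsto g$ is an admissible graph homomorphism that preserves degrees, and $\chi$ factors through the induced homomorphism. A path of length $i\leq|y|$ that starts at the vertex $y$ lies over the first $i$ edges of~$y$.

Let $C$ be the set of $y\in H^0$ such that $t(y)$ lies on an idle cycle of $G$. Each $y\in C$ emits exactly one edge, which has trivial label and ends in $C$. Hence this edge stays in the set $C_u=\{y\in C\mid t(\nu_y)=u\}$ that contains~$y$.

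If $y\in H^0\setminus C$ is not a sink, then its degree as a path in $G$ is positive. Indeed, if $|y|=M$, every block of $|G^0|$ consecutive edges of $y$ has a non-trivial label, because idle cycles have no exits. So $|\rho_y|>\ell$. If $0<|y|<M$, then $\nu_{t(y)}$ is trivial and $\nu_{s(y)}\rho_y$ is not, since $s(y)$ and $t(y)$ have distinct words. Let $\kappa(y)$ be the least $i$ such that the first $i$ edges of $y$ have positive total degree. The paths of length $\kappa(y)$ from $y$ in $H$ form a complete code. They have positive degree, and their proper prefixes do not.

\emph{Step 2: the two graphs.} For each non-empty $C_u$, replace the edges emitted by $C_u$ by a single cycle, with trivial labels, that passes once through each vertex of $C_u$. Call the result $H_1$. Let $j\colon H\to H_1$ fix the vertices and the retained edges, and send each removed edge to a path along the new cycle with the same ends. This is an admissible path homomorphism that preserves labels. Composing the maps constructed so far, we obtain $\alpha$. Under the extra hypothesis of the lemma, $C=\varnothing$ and $H_1=H$ has no idle cycles.

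In each non-empty $C_u$, choose as root $r_u$ a vertex with a shortest word. Let $H_2^0=H^0$. A non-sink $y\notin C$ emits in $H_2$ one edge for each path $p$ of length $\kappa(y)$ from $y$ in $H$, and we send this edge to $j(p)$. A vertex $y\in C_u$ emits a single edge $e_y$, ending at $r_u$. We send it to the shortest non-trivial path from $y$ to $r_u$ along the new cycle. This is an admissible path homomorphism $H_2\to H_1$. Let $\omega$ be the induced homomorphism, and pull back the labelling. Then $(*)$ holds, since $\deg e_y=|\nu_y|-|\nu_{r_u}|\geq0$.

\emph{Step 3: bijectivity.} All edges are sent to non-trivial paths, so $\omega$ is injective by Lemma~\ref{inj}. Its image contains the vertices and is closed under the linear involution $S_\mu S_\eta^*\mapsto S_\eta S_\mu^*$. It contains the edge $y\to y'$ of a new cycle, which equals $\omega(S_{e_y})$ if $y'$ is the root, and $\omega(S_{e_y}S_{e_{y'}}^*)$ otherwise.

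Now let $e$ be an edge of $H$ that starts at $y\notin C$. In $L(H)$, we have $S_e=\sum_qS_{eq}S_q^*$, summed over the paths $q$ with $|eq|=\kappa(y)$. Each $eq$ is an edge of $H_2$. Every non-trivial final segment of $q$ has positive degree, because $eq$ has positive degree and its proper prefixes do not. If such a segment starts at $y'\notin C$, it therefore has length at least $\kappa(y')$, so it begins with an edge of $H_2$. By induction, $q$ is a concatenation of edges of $H_2$, possibly followed by a path inside $C$. Thus $j_*(S_q)$ lies in the image of $\omega$, and so does~$j_*(S_e)$.
\end{proof}

\begin{lemma}\label{tower}
Let $\chi\colon L(H)\to L(E)$ be induced by a labelling of a finite graph by $A$-paths that satisfies $(*)$. There is a bijective positive homomorphism $\omega\colon L(E)\to L(K)$ such that $\omega\chi$ is positive. If $E$ is finite, so is~$K$.
\end{lemma}
\begin{proof}
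Let $n\geq1$ bound the lengths of the words, and put $N=\{x\tr n\mid x\in\partial E\}$. Thus $N$ consists of the $A$-paths of length $n$ and of the shorter $A$-paths that end outside $A$. Its elements are pairwise incomparable, and those starting at a given vertex form a complete code. Each $N_u=\{\nu\in N\mid t(\nu)=u\}$ is finite. Order it totally so that longer paths come first and, among paths of equal length, those extending the word of a root come last. If $u\notin A$, the last element is $u$ itself.

Let $K^0=N$, with each vertex as its own word. There are three kinds of edges.
\begin{enumerate}
\item Each non-last element of $N_u$ emits an edge with trivial label to its successor.
\item If $u\in A$ and $N_u\neq\varnothing$, the last element of $N_u$ emits, for each $e\in s^{-1}(u)$, an edge labelled $e$ to the first element of $N_{t(e)}$. This set is non-empty: it contains $\nu e$ with its first edge deleted, for any $\nu\in N_u$.
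\item If $u\notin A$, then $u$ emits an edge labelled $e\nu$ to $\nu$, for each $e\in s^{-1}(u)$ and each $\nu\in N$ starting at $t(e)$.
\end{enumerate}
This is a labelling without idle cycles, so the induced map $\Theta\colon L(K)\to L(E)$ is injective. Let $\nu,\nu'\in N$. Every non-trivial $A$-path from $t(\nu)$ to $t(\nu')$ labels a path in $K$ from $\nu$ to $\nu'$. So does the trivial path if $t(\nu)=t(\nu')$ and $\nu\leq\nu'$.

Let $\mu,\eta$ be $A$-paths with the same target and $|\eta|\leq n$. Assume that $|\mu|>|\eta|$, or $\mu=\eta$, or that $\mu,\eta$ are words of equal length, of a non-root and a root respectively. We have
\[
S_\mu S_\eta^*=\sum_{\eta q\in N}S_{\mu q}S_{\eta q}^*.
\]
If $|\mu q|>n$, then $\mu q=\nu\rho$ with $\nu\in N$ and $\rho$ a non-trivial $A$-path. Otherwise $\mu q\in N$, and $\mu q\leq\eta q$ by the choice of the order. In both cases, the summand is the image of a path in $K$. So $S_\mu S_\eta^*$ is the image of a sum of distinct paths, and of a sum of vertices if $\mu=\eta$.

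This applies to all vertices of $E$ and to all edges that start in $A$. If $s(e)\notin A$, then $S_e$ is the image of the sum of the corresponding edges of the third kind. Taking ghost paths as well, we see that $\Theta$ is bijective. Its inverse $\omega$ is spatial by Lemma~\ref{iso}, and it is positive by these formulas. By $(*)$, the formulas also apply to the images under $\chi$ of all vertices and edges of $H$. Hence $\omega\chi$ is positive.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $F$ be a finite graph and $E$ an arbitrary graph. For an algebra homomorphism $\psi\colon L(F)\to L(E)$, the following are equivalent.
\begin{enumerate}
\item $\psi$ is a zigzag.
\item $\psi$ is spatial and oriented.
\item There are homomorphisms
\begin{equation}\label{zigzag}
L(F)\xrightarrow{\ \alpha_1\ }L(H_1)\xleftarrow{\ \omega_1\ }L(H_2)\xrightarrow{\ \alpha_2\ }L(K)\xleftarrow{\ \omega_2\ }L(E),
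\end{equation}
all induced by admissible relation morphisms, such that $\omega_1,\omega_2$ are bijective and $\psi=\omega_2^{-1}\alpha_2\,\omega_1^{-1}\alpha_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{image}, (3) implies (1). By Lemma~\ref{necessary}, (1) implies (2). Assume (2), and take $b$ from Lemma~\ref{prepare}. Then $b\psi$ is oriented. Lemmas~\ref{markov} and~\ref{speed} give $b\psi=\chi_2\,\omega_1^{-1}\alpha_1$, where $\alpha_1,\omega_1$ are positive and $\chi_2$ is induced by a labelling that satisfies $(*)$. Lemma~\ref{tower} gives a bijective positive $\omega$ such that $\alpha_2=\omega\chi_2$ is positive. Put $\omega_2=\omega b$, and apply Proposition~\ref{image}.
\end{proof}

\begin{remark}
For $k=\mathbb C$, spatial homomorphisms are *-homomorphisms, so \eqref{zigzag} extends to graph C*-algebras. Note also that a regular extended path homomorphism \cite{CHLP} sends a cycle to zero or to some $S_{\nu\rho}S_\nu^*$. It therefore induces an oriented homomorphism, which is a zigzag if its domain graph is finite.
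\end{remark}

\section{Isomorphisms and moves}\label{sec:6}
\noindent
In this section, all graphs are finite. We show that an isomorphism of graph groupoids can be adjusted so that all four maps in \eqref{zigzag} are bijective. We then break these maps into moves.

\subsection{Zigzags of isomorphisms}

\begin{proposition}\label{chain}
If $\G_F\cong\G_E$, then there is a diagram \eqref{zigzag} of bijective positive homomorphisms in which all graphs are finite.
\end{proposition}
\begin{proof}
Let $\Phi\colon\G_F\to\G_E$ be an isomorphism, and $\psi$ the induced spatial isomorphism. For a cycle $c$, the only isotropy element of $B_c$ is $\Phi(c^\infty,|c|,c^\infty)$. Suppose that it has negative degree. Then $B_c\supseteq Z(\mu,\mu c')$ for a cycle $c'$ with $\Phi(c^\infty)=\mu c'^\infty$. For large $i$, the set $V=\Phi(Z(c^i))$ lies in $Z(\mu c')$. The bisection $B_c$ maps $V$ into itself, and it acts there by deleting one copy of $c'$. Hence $V\subseteq Z(\mu c'^m)$ for all $m$. So $V$ is a point, and $c$ has no exit.

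For a simple cycle $c=f_1\cdots f_p$ without exit, the assignment $S_{f_1}\mapsto(S_c^*)^2S_{f_1}$, with the other edges and the vertices fixed, defines a spatial involution of $L(F)$. It exchanges $S_c$ and $S_c^*$. Composing $\psi$ with such involutions, we may assume that it is oriented.

The finite boundary paths are exactly the isolated points with trivial isotropy, and each of their orbits contains exactly one sink. So $\Phi$ sends a sink $w$ of $F$ to a path $\mu$ ending at a sink $u$ of $E$. If $\mu\neq u$, conjugate by the involution $1-S_\mu S_\mu^*-S_u+S_\mu+S_\mu^*$. This preserves orientation and does not affect the other orbits. So we may assume that $B_w$ consists of a sink, for every sink $w$ of~$F$.

Now run the proof of Theorem~\ref{main} with $A=\reg(E)$ and $b=\mathrm{id}$. The sinks of the graph $G$ of Lemma~\ref{markov} lie over sinks of $F$, so their words are trivial. An idle cycle of $G$ would put a unit in $B_c=\Phi(Z(c,t(c)))$ for a cycle $c$ of $F$, which is impossible. By Lemma~\ref{speed}, $H_1$ has no idle cycles, so $\chi_1$ is injective. Since $\psi=\chi_1\alpha_1$ is bijective, so are $\chi_1$ and $\alpha_1$. Hence so is~$\alpha_2$.
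\end{proof}

\subsection{Moves}
Let $e$ be an edge from $u$ to a regular vertex $w\neq u$. The \emph{expansion} of $e$ replaces it by edges $[ef]$ from $u$ to $t(f)$, one for each $f\in s^{-1}(w)$. This is a row addition on the adjacency matrix minus the identity. The admissible path homomorphism $[ef]\mapsto ef$ induces an isomorphism, by Lemma~\ref{inj} and the identity $S_e=\sum_fS_{ef}S_f^*$.

\begin{lemma}\label{elementary}
If there is a bijective positive homomorphism $\omega\colon L(F)\to L(E)$, then $F$ and $E$ are related by out-splittings, expansions and their inverses.
\end{lemma}
\begin{proof}
By \cite[Proposition~6.11]{CDH}, which applies since $F$ is row finite, $\omega=\vartheta_*\varphi^*$ for admissible $\varphi\colon G\to F$ and $\vartheta\colon G\to E$, where $G$ is the finite relation graph. No cycle of $G$ is sent to a trivial path, since $\omega$ comes from a groupoid isomorphism. So $\vartheta_*$ is injective by Lemma~\ref{inj}. Thus $\vartheta_*$ and $\varphi^*$ are both bijective, and we treat them separately.

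\emph{The map $\varphi$.} It is surjective on vertices. If it is also injective on vertices, it is a graph isomorphism. Suppose that it is not. By Lemma~\ref{iso}, the sets $Z(u)$, $u\in G^0$, correspond to a partition of $\partial F$ into compact open sets. So all lifts of any sufficiently long path start at the same vertex. Also, each sink has only one lift.

Consequently, there are distinct regular vertices $u,u'$ in one fibre such that, for every edge $f$ ending at $\varphi(u)$, the lifts of $f$ ending at $u$ and $u'$ have the same source. Otherwise we could extend a pair of lifts backwards indefinitely, keeping their sources distinct. Identify $u$ with $u'$, and identify each of these pairs of lifts. Then $G$ is an out-splitting of the quotient. The quotient maps admissibly to $F$, again inducing an isomorphism. We conclude by induction on~$|G^0|$.

\emph{The map $\vartheta$.} It is bijective on vertices, so we identify $G^0$ with $E^0$. No edge is sent to a vertex, so the regular vertices of $G$ are regular in $E$. If $w$ is a sink of $G$, the corresponding point $x\in\partial E$ is a finite path, and every point in its orbit has the form $\mu x$. This applies to the sink $t(x)$, so $x=w$ is a sink of~$E$.

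Call the paths $\vartheta(g)$, $g\in G^1$, \emph{codewords}. Those starting at a regular vertex $u$ form a complete code $Q_u$. So every boundary path of $E$ is uniquely a concatenation of codewords. If all codewords are edges, then $\vartheta$ is a graph isomorphism. Suppose that they are not.

For $x\in\partial E$, let $D(x)\ni0$ be the set of lengths of those prefixes of $x$ that are concatenations of codewords. For $|x|\geq1$, put $D'(x)=1+D(\sigma x)$. If these two sets share a number, they agree from that number on. Since $\vartheta_*$ is surjective, $(x,1,\sigma x)$ lies in one of finitely many sets $Z(\vartheta(y),\vartheta(y'))$, and then $|\vartheta(y)|\in D(x)\cap D'(x)$. So there is a largest number $m$ that lies in exactly one of $D(x)$ and $D'(x)$ for some $x$. We have $m\geq1$, since some codeword is not an edge.

Fix such an $x$. Of the two sets, the one that omits $m$ has an element smaller than $m$. Let $i$ be the largest such element, and let $p$ be the segment of $x$ from position $i$ to position $m$. The length of a finite boundary path belongs to both sets, so $|x|>m$ and $w=t(p)$ is regular.

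Given $q\in Q_w$, choose $x'$ that begins with the first $m$ edges of $x$ followed by $q$. Up to $m$, the sets $D(x')$ and $D'(x')$ agree with $D(x)$ and $D'(x)$. Beyond $m$, they agree with each other by maximality. Hence $pq$ is a codeword. Thus $pQ_w\subseteq Q_u$ for $u=s(p)$, and $u\neq w$ because $Q_w$ is finite.

Replace the edges of $G$ with codewords in $pQ_w$ by one edge from $u$ to $w$ with codeword $p$. Then $G$ is an expansion of the new graph. The new graph maps admissibly to $E$, again inducing an isomorphism. We conclude by induction on the total length of the codewords.
\end{proof}

We recall two moves from \cite{ER}. Let $w$ be a regular vertex of a graph $\Gamma$.

If $w$ has no loop, the \emph{unital reduction} at $w$ expands all edges ending at $w$, so that $w$ becomes a source.

Next, partition $t^{-1}(w)$ into $n$ possibly empty sets $P_1,\dots,P_n$. The in-split graph replaces $w$ by $w^1,\dots,w^n$, each emitting a copy of every edge in $s^{-1}(w)$. All copies of an edge in $P_i$ end at $w^i$. Two graphs obtained in this way from the same $\Gamma$, $w$ and $n$ are related by a \emph{balanced in-splitting}.

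\begin{theorem}\label{moves}
For finite graphs $E$ and $F$, the following are equivalent.
\begin{enumerate}
\item $\G_E\cong\G_F$.
\item $E$ and $F$ are joined by a zigzag of four admissible relation morphisms between finite graphs, each inducing an isomorphism of Leavitt path algebras.
\item $E$ and $F$ are related by out-splittings, expansions and their inverses.
\item $E$ and $F$ are related by out-splittings, balanced in-splittings, unital reductions and their inverses.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{chain} gives (1)$\Rightarrow$(2), and Lemma~\ref{elementary} gives (2)$\Rightarrow$(3).

(3)$\Rightarrow$(4). Let $E'$ be the expansion of an edge $e\colon u\to w$ of $E$. If $u$ emits other edges, out-split $E$ along $\{e\}$ and $E'$ along the edges $[ef]$. The results are again related by the expansion of $e$. So we may assume that $u$ emits only $e$.

Let $\Gamma$ be obtained from $E$ by deleting $u$ and $e$ and redirecting to $w$ the edges that ended at $u$. Let $\Gamma_1$ be $\Gamma$ together with a source that emits one edge to $w$. Let $\Gamma_2$ be the in-split graph of $\Gamma$ for the partition $(t^{-1}(w),\varnothing)$. Let $\Gamma_3$ be obtained from $E$ by redirecting to $u$ all edges other than $e$ that end at $w$. Unital reduction at $u$ turns both $E$ and $\Gamma_3$ into $\Gamma_1$. Unital reduction at $w$ turns $\Gamma_3$ into $\Gamma_2$. Finally, $E'$ is the in-split graph of $\Gamma$ for the partition of $t^{-1}(w)$ according to the original targets $w$ and $u$. So $E'$ and $\Gamma_2$ are related by a balanced in-splitting.

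(4)$\Rightarrow$(1). Out-splittings and expansions preserve the groupoid by Lemma~\ref{iso}. A boundary path of an in-split graph is a boundary path $x$ of $\Gamma$, together with an index in $\{1,\dots,n\}$ if $s(x)=w$. Its groupoid is the pullback of $\G_\Gamma$ to this space, so it does not depend on the partition.
\end{proof}

\begin{remark}
Condition (1) is equivalent to the existence of a diagonal-preserving isomorphism $C^*(E)\cong C^*(F)$ \cite{BCW}, and to $L_{\mathbb Z}(E)\cong L_{\mathbb Z}(F)$ as *-rings \cite{Car}. For finite graphs without sinks, it is equivalent to continuous orbit equivalence of the one-sided edge shifts \cite{CEOR,CW}. So \cite[Question~5.1]{BR} has a positive answer.
\end{remark}

\section{Examples and counterexamples}\label{sec:7}
\noindent
We show that the numbers in Theorems~\ref{four} and~\ref{main} cannot be lowered, and that the finiteness of $F$ in Theorem~\ref{main} cannot be dropped.

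\begin{example}[Three factors do not suffice]\label{ex:four}
The graphs $E$ and $F$ have two components each.

The first component of $E$ has edges $e_1,e_1'\colon u\to w_1$ and $e_2\colon u\to w_2$. The first component of $F$ has an edge $f\colon v\to w$ and infinitely many edges from $v$ to a sink $z$. Put
\[
X_v=\{u\},\qquad X_w=\{w_1,w_2\},\qquad X_f=\{e_1,e_2\}.
\]

The second component of $E$ has edges $d\colon a\to b$ and $d_1,d_2\colon b\to c$, and a cycle $c\to c'\to c$. The second component of $F$ has edges $g_1,g_2\colon a\to c$ and $g\colon b\to c$, the same cycle, and infinitely many edges from $b$ to a sink $z'$. Put
\[
X_{g_1}=\{dd_1\},\qquad X_{g_2}=\{dd_2\},\qquad X_g=\{d_1\},
\]
and $X_y=\{y\}$ for $a,b,c,c'$ and the two edges of the cycle. Let $X_y=\varnothing$ for $z$, $z'$ and the edges ending there. Conditions (R1)--(R4) hold, so we obtain an admissible relation morphism~$R$.

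Both kinds of factors are closed under composition and include the identities. So a factorization into at most three of them gives one of the following two cases.

\emph{Case 1: $R^*=\vartheta_{2*}\varphi^*\vartheta_{1*}$, with $F\to H\leftarrow G\to E$.} Identify $G^0$ with a subset of $E^0$ by means of $\vartheta_2$. The fibres of $\varphi$ over $\vartheta_1(v)$ and $\vartheta_1(w)$ are $\{u\}$ and $\{w_1,w_2\}$. By unique lifting, $G$ has equally many edges from $u$ to $w_1$ and from $u$ to $w_2$. On the other hand, some path of $G$ is sent to $e_1$, and only finitely many paths of $E$ start at $u$. So $u$ is regular in $G$, and its edges are sent to a complete code other than $\{u\}$. This code is $\{e_1,e_1',e_2\}$. Hence the two numbers are $2$ and $1$, a contradiction.

\emph{Case 2: $R^*=\varphi_2^*\vartheta_*\varphi_1^*$, with $F\leftarrow G\to H\leftarrow E$.} There are vertices $\tilde a,\tilde b$ of $G$ over $a,b$ with $\vartheta(\tilde a)=\varphi_2(a)$ and $\vartheta(\tilde b)=\varphi_2(b)$. In the finite part of $G$ over the cycle, each vertex receives exactly one edge and emits at least one. So each emits exactly one edge, and this edge is not a loop. Since $\vartheta$ is admissible, $Z(\vartheta(\tilde c))$ is therefore a single point for every vertex $\tilde c$ over $c$. As $\tilde a$ is regular, $Z(\vartheta(\tilde a))$ is finite. The edge $\varphi_2(d)$ then shows that $Z(\vartheta(\tilde b))$ is finite, so $\tilde b$ emits only finitely many edges. It emits at least one, namely the lift of $g$ that is sent to $\varphi_2(d_1)$. Thus $\tilde b$ is regular. Applying $\varphi_2^*\vartheta_*$ to (CK2) at $\tilde b$, we find that $Z(b)$ is covered by the ranges of the bisections $B_y$, $y\in s_F^{-1}(b)$. Their union is $Z(d_1)\neq Z(b)$, a contradiction.
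\end{example}

\begin{example}[One inverse does not suffice]\label{ex:two}
Let $E$ have one vertex and two loops $a,b$. Let $\psi$ be the conjugation of $L(E)$ by the involution
\[
S_{ab}S_b^*+S_bS_{ab}^*+S_{aa}S_{aa}^*.
\]
It is spatial and oriented. Since $\psi(S_a)S_{ab}S_{ab}^*=S_bS_{ab}^*$, we have $Z(b,ab)\subseteq\Sigma(\psi)$. Suppose that $\psi=\alpha_2\,\omega^{-1}\alpha_1$ with $\alpha_1,\alpha_2,\omega$ positive. Put $\chi=\alpha_2\,\omega^{-1}$. As $\psi=\chi\alpha_1$ and $\alpha_2=\chi\omega$, the set $\Sigma(\chi)$ contains $\Sigma(\psi)$ and~$\Sigma(\alpha_2)$.

The map $\alpha_2$ is surjective. By (R1)--(R3), it sends each edge to zero or to a single path, and these paths form a code $Q$. The element $(a^\infty,1,a^\infty)$ lies in the support of some element of the image. So $a^i$ and $a^{i+1}$ are both concatenations of elements of $Q$, for some $i\geq0$. Since $Q$ contains at most one power of $a$, we get $a\in Q$. Likewise, $b\in Q$. Hence $\Sigma(\chi)$ contains $(x,n,\sigma^nx)$ for all $x$ and all $n\geq0$.

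Take $x\in Z(ab)$. Both $(x,1,\sigma x)$ and its inverse lie in $\Sigma(\chi)$. So the unit $x$ lies in the bisection $B_c$ of $\chi$, for some cycle $c$. If $x\in\rr(B_y)$, then $y$ is comparable with all powers of $c$, so $y=c^iy'$ with $y'\preceq c$. The element of $B_y$ with range $x$ then lies in $B_{y'}$. Thus $\Sigma(\chi)$ has only finitely many elements with range $x$, a contradiction.
\end{example}

\begin{example}[Infinite graphs]\label{ex:ray}
Let $F$ be the ray $v_0\to v_1\to\cdots$. Let $E$ consist of a sink and countably infinitely many sources, each emitting one edge to the sink. Both groupoids are the full equivalence relation on a countably infinite discrete set. So there is a spatial isomorphism $L(F)\to L(E)$, and it is oriented because $F$ has no cycles. Nevertheless, the only zigzag $L(F)\to L(E)$ is zero.

To see this, call a boundary path \emph{rational} if it is finite or eventually periodic, that is, if it has finitely many tails. We claim that the map $\pi$ of a zigzag sends rational points to rational points. For a positive homomorphism, every tail of $\pi(x)$ is the image of a tail of $x$, so the claim holds.

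For the inverse of a bijective positive homomorphism, we must show that $x$ is rational whenever $\pi(x)$ is. If $\pi(x)$ is eventually periodic, then $x$ has non-trivial isotropy, so it is rational. If $\pi(x)$ is finite, we may move within the orbit and assume that it is a vertex. Then every point in the orbit of $x$ has the form $\mu x$. Applying this to $\sigma x$ shows that $x$ is a vertex or is periodic. This proves the claim.

All points of $\partial E$ are rational, and no point of $\partial F$ is. So the map $\pi$ of a zigzag $L(F)\to L(E)$ has empty domain, and the zigzag vanishes.
\end{example}

\end{document}
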